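\documentclass[oribibl]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Nearly optimal bounds for Newton's method on arbitrary monotone polynomial systems,\\ and P-time analysis of probabilistic pushdown automata without rare outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The termination probabilities of a recursive probabilistic system form the least fixed point (LFP) of a \emph{monotone polynomial system} (MPS), $x=P(x)$. Stewart, Etessami and Yannakakis proved that on a quadratic MPS with $n$ variables, depth $d$ and nonlinear depth $f$, rounded decomposed Newton's method reaches additive error $\epsilon$ within $2^f\log\frac1\epsilon+O(2^f5^nn^2d(|P|+n\log n))$ iterations per component. In terms of $n$, the second term grows like $10^n$.

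We prove that
$$2^{f-1}\log\tfrac1\epsilon+O\big(2^{\min\{f,\log^*n\}}D^n|P|\big)$$
iterations suffice for every MPS of degree at most $D$, where $D\ge2$. The LFP is only assumed to be finite. For each fixed $D$ we prove a lower bound of $\Omega(2^f\log\frac1\epsilon+D^n|P|)$. The worst case is thus determined up to a factor $O(2^{\log^*n})$, and up to a constant when $f$ is bounded. We also give a bound in terms of the numerical parameters of the system that is optimal up to a constant.

For probabilistic pushdown automata we show that one correction step per component removes the factor $2^f$. Given a lower bound $\beta$ on the nonzero termination and non-termination probabilities, termination probabilities can be approximated in time polynomial in the input size, $\log\frac1\beta$ and $\log\frac1\epsilon$, in the Turing model and at any nonlinear depth.
\end{abstract}

\section{Introduction}

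A \emph{monotone polynomial system} (MPS) is a system of equations $x=P(x)$ whose right-hand sides are polynomials with positive coefficients. If it has a nonnegative solution, then it has a least one, $q$, called its LFP. Such systems describe the termination probabilities of recursive Markov chains and of probabilistic pushdown automata (pPDAs), and quantitative model checking of these models begins by solving one \cite{EY,EKM}. The LFP is usually irrational. The standard way to approximate it is to split the system into strongly connected components (SCCs) and run Newton's method on each of them, from the bottom up. This paper asks how many iterations, and how many bits per number, the method needs.

\medskip
{\bf Previous Work.}
Etessami and Yannakakis \cite{EY} introduced the method and proved that it converges. They also showed that nontrivial approximation of the LFP is PosSLP-hard. Esparza, Kiefer and Luttenberger \cite{EKL} proved that convergence is linear after an initial phase. They bounded that phase for strongly connected systems, and gave examples in which each bit of accuracy costs about $2^{n-1}$ iterations.

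The first bound for all MPSs is due to Stewart, Etessami and Yannakakis \cite{SEY}, and it allows rounding. Let $d$ be the largest number of SCCs on a path of the dependency graph, and $f$ the largest number of nonlinear ones. For a quadratic MPS with $n$ variables and encoding size $|P|$, they show that $2^f\log\frac1\epsilon+k_P$ iterations per SCC suffice, where
\begin{equation}\label{eq:old}
k_P=O\big(2^f5^nn^2d\,(|P|+n\log n)\big).
\end{equation}
If $q\le\one$, they obtain $k_P=O(2^f2^nnd|P|)$, as a consequence of the bound
\begin{equation}\label{eq:oldpar}
k_P=O\big(2^fd\,(n\log\tfrac1\alpha+\log\|P(\one)\|_\infty)\big),\qquad \alpha=\tfrac12\min\{1,c_{\min}\}\,q_{\min},
\end{equation}
where $c_{\min}$ is the least coefficient. Systems of higher degree are first made quadratic, which can add up to $O(|P|)$ variables. We know of no published improvement of these bounds.

Polynomial time is known for special classes. These include branching processes \cite{ESY12}, probabilistic one-counter automata \cite{SEY}, and products of a finite automaton with a stochastic grammar of small critical depth \cite{ESY13}.

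\medskip
{\bf Our Results.}
Our main result, Theorem~\ref{thm:main}, concerns the same algorithm as \cite{SEY}. For every MPS of degree at most $D$, where $D\geq2$, it replaces (\ref{eq:old}) by
$$k_P=O\big(2^{\min\{f,\log^*n\}}D^n|P|\big).$$
For quadratic systems this lowers the worst-case growth from $10^n$ to $2^{n+\log^*n}$. Nothing is assumed about the magnitude of the LFP, and no variables are added. The theorem also halves the number of iterations per bit, and it replaces the factor $dn$ in (\ref{eq:oldpar}) by $n-f+1$.

Theorem~\ref{thm:lower} gives lower bounds. The rate $2^{f-1}$ is exact, the new form of (\ref{eq:oldpar}) is optimal up to a constant, and for every fixed $D$ the term $D^n|P|$ is necessary already when $f=1$. What we do not settle is whether the factor $2^{\log^*n}$ is needed when $f$ is unbounded.

The improvement comes from a cancellation. A critical SCC, that is, one whose Jacobian has spectral radius $1$ at the LFP, doubles the precision needed below it. It also doubles the multiplicity of $q$ as a zero of $x-P(x)$, and this halves the bound that the arithmetic B\'ezout inequality puts on the ill-conditioning above it. An SCC that is only close to critical gives no such compensation. We handle it by a lower bound on its spectral gap, which is strong enough for all but $\log^*n$ of the SCCs on any path.

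Finally, for pPDAs a small change to the algorithm removes $2^f$ altogether (Theorem~\ref{thm:pda}). Each nonlinear SCC either has a large spectral gap or satisfies a linear equation saying that certain probabilities sum to $1$. Enforcing that equation stops the loss of precision. The running time becomes polynomial in the input size, $\log\frac1\epsilon$ and $\log\frac1\beta$, where $\beta$ is a given lower bound on the nonzero probabilities of the possible outcomes of a call.

Section~2 fixes notation and states the algebraic bounds. Section~3 treats one SCC, Section~4 general systems, and Section~5 pPDAs. Proofs not given there are in the appendix.

\section{Definitions and Background}

Logarithms are to base 2, $\log^+t=\max\{0,\log t\}$, and $\log^*n$ is the number of times $\log$ must be applied to $n$ to reach a value at most $1$. We write $\|\cdot\|$ for the maximum norm and $\rho$ for the spectral radius. For a polynomial $R$, $\|R\|_1$ is the sum of the absolute values of its coefficients. Inequalities between vectors, strict or not, hold in every coordinate.

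Throughout, $x=P(x)$ is an MPS in $n$ variables, with $P_i(x)=\sum_\alpha c_{i,\alpha}x^\alpha$, positive rational coefficients, and a finite LFP $q$. Variables with $q_i=0$ can be removed in P-time \cite{EY}, so we assume $q>0$. Let $q_{\min}$ and $q_{\max}$ be the extreme coordinates of $q$, and let $D=\max\{2,\deg P\}$.

The size $|P|$ counts the bits of a list of the monomials, with numerators, denominators and exponents in binary. Let $a_i$ be the product of the denominators in $P_i$, and put $\Phi_i=a_i(x_i-P_i)\in\mathbb Z[x]$. Then
\begin{equation}\label{eq:size}
n,\quad \log D,\quad \log\tfrac1{c_{i,\alpha}},\quad \textstyle\sum_i\log a_i,\quad \sum_i\log\|\Phi_i\|_1\quad\text{are all at most }|P|.
\end{equation}

The \emph{dependency graph} has an edge $i\to j$ when $x_j$ occurs in $P_i$. For an SCC $S$, let $S^<$ be the set of variables outside $S$ that are reachable from it, and let $S^\le=S\cup S^<$. We call $S$ \emph{nonlinear} if some monomial of $P_S$ has degree at least 2 in $x_S$, and \emph{linear} otherwise. A \emph{chain} is a sequence of SCCs $S_1,\dots,S_t$ with $S_l\subseteq S_{l+1}^<$. The \emph{nonlinear depth} $f$ is the largest number of nonlinear SCCs in a chain.

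\begin{definition}[\cite{ESY12,SEY}]
The Newton operator of a system $x=G(x)$ is $\NN(x)=x+(I-G'(x))^{-1}(G(x)-x)$. One iteration of \emph{rounded-down Newton's method} (R-NM) with parameter $h$ applies $\NN$, replaces negative coordinates by $0$, and rounds each coordinate down to a multiple of $2^{-h}$.

The \emph{decomposed} method (R-DNM) with parameters $g,h$ visits the SCCs bottom-up. At $S$ it runs R-NM from $0$ on $x_S=P_S(x_S,\tilde q_{S^<})$, where $\tilde q_{S^<}$ has already been computed. It performs $g$ iterations if $S$ is nonlinear and one if $S$ is linear, and calls the result $\tilde q_S$.
\end{definition}

\noindent{\bf Weights and gaps.}
The \emph{weight} of the monomial $x^\alpha$ of $P_i$ is $\omega_{i,\alpha}=c_{i,\alpha}q^\alpha/q_i$. The weights in each equation sum to $1$. They are the coefficients of the \emph{rescaled} system, in the variables $x_i/q_i$, whose LFP is $\one$. Let $p$ be the minimum of $1/(2D)$ and all the weights.

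For an SCC $S$, let $F=F_S$ be the right-hand side of the rescaled equations of $S$, with the variables of $S^<$ set to $1$. Its LFP is $\one$. By \cite[Theorem 4.1]{EKL},
\begin{equation}\label{eq:spec}
\rho(F'(x))<1\qquad\text{whenever }0\le x<\one .
\end{equation}
Put $M=F'(\one)$. The \emph{gap} of $S$ is $\gamma_S=1-\rho(M)$. By (\ref{eq:spec}) it is nonnegative, and it is positive if $S$ is linear. We call $S$ \emph{critical} if $\gamma_S=0$. We write $\nu(V)$ for the number of critical SCCs contained in a set $V$ of variables.

A \emph{route} in $S$ is a path in $S$, possibly empty, together with a choice for each edge $i\to j$ of a monomial of $P_i$ containing $x_j$. Its weight is the product of the weights of the chosen monomials. A positive number $\pi\le1/(2D|S|)$ is \emph{admissible} for $S$ if
\begin{itemize}
\item every monomial of $P_S$ has weight at least $\pi$, and
\item for all $i,j\in S$ some route from $i$ to $j$ has weight at least $\pi$.
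\end{itemize}
Let $\pi_S$ be the largest admissible number. Simple paths show that $\pi_S\ge p^{|S|}$, and always $\pi_S\le\frac14$.

Let $u$ and $v$ be left and right Perron vectors of $M$, scaled to have largest coordinate $1$. The entry $M_{ij}$ is at least the weight of any monomial of $P_i$ containing $x_j$. Following routes in the inequalities $u^TM\le u^T$ and $Mv\le v$ therefore gives
\begin{equation}\label{eq:perron}
\pi_S\one\le u,v\le\one .
\end{equation}

\noindent{\bf Bounds on the LFP and on its conditioning.}
The following theorem is proved in Appendix~\ref{app:alg}. The powers of 2 on the left are what produce the cancellation.

\begin{theorem}\label{thm:alg}
Let $S$ be an SCC and $m=|S^\le|$. Then:
\begin{enumerate}
\item $2^{\nu(S^\le)}\,|\log q_i|\le D^{m-1}|P|$ for all $i\in S^\le$;
\item $2^{\nu(S^<)}\log\frac1{\pi_S}\le 9D^m|P|$;
\item if $S$ is not critical, $2^{\nu(S^<)}\log\frac1{\gamma_S}\le5|S|D^m|P|$.
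\end{enumerate}
\end{theorem}

For quadratic systems, part 1 gives $\log q_{\max}\le2^{n-1}|P|$. The corresponding bound in \cite[Theorem 1]{SEY} grows like $5^n$.

\section{Strongly Connected Monotone Polynomial Systems}

For a vector $x$ indexed by some of the variables, let $\err(x)=\max_i|1-x_i/q_i|$. The next theorem is a version of \cite[Theorem 2]{SEY} for relative error and arbitrary degree. It is proved in Appendix~\ref{app:scc}.

\begin{theorem}\label{thm:scc}
Let $\pi$ be admissible for $S$. Suppose that $0\le\tilde q_{S^<}\le q_{S^<}$ and $\err(\tilde q_{S^<})\le\eta$. Then $x_S=P_S(x_S,\tilde q_{S^<})$ has an LFP $z\le q_S$, and the following hold.
\begin{enumerate}
\item The error of $z$ satisfies
$$\err(z)\le\begin{cases}\pi^{-4}\eta&\text{if $S$ is linear,}\\ \sqrt{\pi^{-5}\eta}&\text{if $S$ is nonlinear,}\\ \pi^{-2}\eta/\gamma_S&\text{if $S$ is not critical.}\end{cases}$$
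\item The iterates of R-NM on this system are defined and lie between $0$ and $z$. At each of them the Jacobian has spectral radius less than $1$. With $r=2^{-h}/q_{\min}$, the vector returned by R-DNM satisfies
$$\err(\tilde q_S)\le\err(z)+\pi^{-1}2^{-g}+2\pi^{-1}r .$$
The middle term can be dropped if $S$ is linear.
\end{enumerate}
\end{theorem}

\section{General Monotone Polynomial Systems}

\begin{theorem}\label{thm:main}
Let $x=P(x)$ be an MPS with finite LFP $q>0$, and let $0<\epsilon\le1$. Then R-DNM returns $\tilde q\le q$ with $\|q-\tilde q\|\le\epsilon$ whenever
\begin{equation}\label{eq:gh}
g\ge2^{f-1}\log\tfrac1\epsilon+k_P,\qquad h\ge2^f\log\tfrac1\epsilon+k_P+\log^+\tfrac1{q_{\min}},
\end{equation}
where $k_P$ is either of the following:
\begin{itemize}
\item[(a)] $k_P=2^f\big(\log^+q_{\max}+7(n-f+1)\log\frac1p\big)$;
\item[(b)] $k_P=162\cdot2^{\min\{f,\log^*n\}}D^n|P|$.
\end{itemize}
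If every chain contains at most $c$ critical SCCs, one may instead take $k_P=132\,nD^n|P|$ and replace both $2^{f-1}$ and $2^f$ in (\ref{eq:gh}) by $2^c$.
\end{theorem}

By Theorem~\ref{thm:alg}, $\log^+\frac1{q_{\min}}\le D^{n-1}|P|$. So with (b), the number of bits $h$ obeys the same bound as $g$, up to a constant factor. To compare (a) with (\ref{eq:oldpar}), note that $p\ge\alpha^2$ for a quadratic MPS with $q\le\one$.

\begin{proof}
By induction over the SCCs, Theorem~\ref{thm:scc} shows that R-DNM is well defined and that $0\le\tilde q\le q$.

At a noncritical nonlinear SCC, Theorem~\ref{thm:scc} offers two estimates. We record the choice between them by \emph{marking} a set of nonlinear SCCs that includes all the critical ones. The square root estimate will be used at the marked SCCs. Put
$$K_S=\begin{cases}7\log\frac1{\pi_S}+\log\frac1{\gamma_S}&\text{if $S$ is nonlinear and unmarked,}\\ 7\log\frac1{\pi_S}&\text{otherwise.}\end{cases}$$
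For a chain $S_1,\dots,S_t$, let $\nu_l$ be the number of marked SCCs among $S_1,\dots,S_l$. The \emph{cost} of the chain is
$$2^{\nu_t}\max_{i\in S_t}\log^+q_i+\sum_{l=1}^t2^{\nu_{l-1}}K_{S_l}.$$

We claim that (\ref{eq:gh}) suffices if, for some marking, $k_P$ is at least the cost of every chain. Let $b_S=\log(1/\err(\tilde q_S))$. One of the three terms in part 2 of Theorem~\ref{thm:scc} is at least $\frac13\err(\tilde q_S)$. Since $\pi_S\le\frac14$, it follows that whenever $b_S$ is finite, one of the following holds:
\begin{itemize}
\item[(i)] $S$ is nonlinear and $g\le b_S+K_S$;
\item[(ii)] $h\le b_S+K_S+\log^+\frac1{q_{\min}}$;
\item[(iii)] some SCC $S'\subseteq S^<$ has $b_{S'}\le2b_S+K_S$ if $S$ is marked, and $b_{S'}\le b_S+K_S$ if it is not.
\end{itemize}
Suppose that $q_i-\tilde q_i>\epsilon$ for some $i\in S$. Then $b_S<\log\frac1\epsilon+\log^+q_i$. Descend from $S$ by (iii) until (i) or (ii) holds. This gives a chain $S_1,\dots,S_t=S$ with
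$$b_{S_1}+K_{S_1}\le2^{\nu_t-\nu_1}b_S+\sum_{l=1}^t2^{\nu_{l-1}}K_{S_l}<2^{\nu_t-\nu_1}\log\tfrac1\epsilon+k_P .$$
Here $\nu_t-\nu_1\le f$, and $\nu_t-\nu_1\le f-1$ if $S_1$ is nonlinear. So both (i) and (ii) at $S_1$ contradict (\ref{eq:gh}), which proves the claim. It remains to choose markings.

\smallskip
\emph{Bound (a).} Mark every nonlinear SCC, so that $K_S\le7|S|\log\frac1p$. Take a chain with $j\le f$ marked SCCs. In the sum $\sum_l2^{\nu_{l-1}}|S_l|$, one variable from each marked SCC contributes $1+2+\dots+2^{j-1}<2^j$ in all. Every other variable contributes at most $2^j$. So the sum is at most $2^j(n-j+1)\le2^f(n-f+1)$, and (a) follows.

\smallskip
\emph{Bound (b).} Call $S$ \emph{large} if $|S|>2^{1+(n-|S^\le|)/2}$. Mark the critical SCCs and the large nonlinear ones.

If $S'\subseteq S^<$ and $S'$ is large, then $|S'|/2>2^{|S|/2}$, because $S$ is disjoint from $S'^{\le}$. Also, every large SCC has $|S|/2>1$. Hence a chain contains at most $\log^*n$ large SCCs. With $b=\min\{f,\log^*n\}$ we obtain
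$$\nu_{l-1}\le b+\nu(S_l^<),\qquad \nu_t\le b+\nu(S_t^\le).$$
Let $m_l=|S_l^\le|$. These numbers are distinct and at most $n$. By Theorem~\ref{thm:alg}, the cost of the chain is at most
\begin{equation}\label{eq:cost}
2^b|P|\Big(D^{n-1}+63\sum_lD^{m_l}+5\sum_{l:\ S_l\text{ nonlinear, unmarked}}|S_l|D^{m_l}\Big).
\end{equation}
The first sum is at most $2D^n$. The SCCs in the second sum are not large, so that sum is at most $D^n\sum_{j\ge0}2^{1+j/2}2^{-j}<7D^n$. The cost is therefore at most $162\cdot2^bD^n|P|$.

\smallskip
\emph{The last assertion.} Mark only the critical SCCs. Then $\nu_t\le c$, and (\ref{eq:cost}) holds with $b=0$. Its second sum is at most $nD^n$. \qed
\end{proof}

The following lower bounds are proved in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:lower}
Let $f\ge1$ and $0<\epsilon\le\frac12$.
\begin{enumerate}
\item Let $n>f$, let $p\in(0,\frac14]$ be rational, and let $\kappa\ge0$ be an integer. There is a quadratic MPS with $n$ variables, nonlinear depth $f$, least weight $p$ and $q=2^\kappa\one$, on which R-DNM has error at most $\epsilon$ only if
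$$\min\{g,h+\kappa\}\ge2^{f-1}\big(\log\tfrac1\epsilon+\kappa+(n-f)\log\tfrac1p-2\big).$$
\item Fix $D\ge2$, and let $n\ge f+2$ and $L\ge2$. There is an MPS of degree $D$ with $n$ variables, nonlinear depth $f$ and size $O(L)+n^{O(D)}$, on which R-DNM has error at most $\epsilon$ only if $h\ge D^{n-f-2}L$ and
$$g\log D+1\ge2^{f-1}\big(\log\tfrac1\epsilon+D^{n-f-2}L-1\big).$$
\end{enumerate}
\end{theorem}

Part 1 shows that the rate $2^{f-1}$ is exact, and that bound (a) on $g$ is optimal up to a constant factor.

For bound (b), fix $D$ and $1\le f\le n-2$, and let $N$ exceed a suitable polynomial in $n$. Consider all MPSs with $n$ variables, degree at most $D$, nonlinear depth at most $f$ and size at most $N$. Use part 1 with $p=\frac14$ and $\kappa=0$, and part 2 with nonlinear depth $1$. The worst-case values of both $g$ and $h$ then lie between
$$\Omega\big(2^f\log\tfrac1\epsilon+D^nN\big)\qquad\text{and}\qquad O\big(2^f\log\tfrac1\epsilon+2^{\min\{f,\log^*n\}}D^nN\big).$$

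\section{MPSs and Probabilistic Pushdown Automata}

A pPDA has finitely many control states and stack symbols. A \emph{head} is a pair $sX$ of a state and a symbol. Each head has rules $sX\to s'W$, where $W$ is a word of at most two symbols, and their rational probabilities sum to $1$. Let $[sXt]$ be the probability that a run from $sX$ empties its stack in state $t$, and let $[sX{\uparrow}]=1-\sum_t[sXt]$. The numbers $[sXt]$ form the LFP of the quadratic MPS \cite{EKM}
$$x_{sXt}=\sum_{sX\xrightarrow{c}t}c\;+\sum_{sX\xrightarrow{c}s'Y}c\,x_{s'Yt}\;+\sum_{sX\xrightarrow{c}s'YZ}c\sum_{t'}x_{s'Yt'}\,x_{t'Zt}.$$
Let $x=P(x)$ be this system with its zero variables removed. An \emph{outcome bound} is a power of two, $\beta\le\frac14$, that is at most every coefficient of $P$, every nonzero $[sXt]$, and every nonzero $[sX{\uparrow}]$.

\begin{theorem}\label{thm:pda}
Given a pPDA, an outcome bound $\beta$ and $0<\epsilon\le1$, one can compute $\tilde q\le q$ with $\err(\tilde q)\le\epsilon$ by running R-DNM with
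$$g=h=\lceil\log\tfrac1\epsilon\rceil+(33n+2)\log\tfrac1\beta$$
and making at most one correction step per SCC. In the Turing model this takes time polynomial in the size of the pPDA, $\log\frac1\beta$ and $\log\frac1\epsilon$.

The value $\beta=2^{-2^{n+1}|P|}$ is always an outcome bound. Hence $\log\frac1\epsilon+O(n2^n|P|)$ iterations and bits suffice for every pPDA.
\end{theorem}

The algorithm must be given $\beta$, and does not verify it. If the pPDA terminates almost surely from every head, the condition on $[sX{\uparrow}]$ is empty. The running time is then polynomial in the parameters used in \cite{SEY}, with $2^f$ omitted.

Using stochasticity to remove a singularity is the idea behind the shift technique for quasi-birth-death processes \cite{HMR}. The link between the gap and conditional expected running times is studied in \cite{WK}. What we need in addition is that a usable equation exists whenever the gap is small.

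All weights are at least $\beta^3$, so $\pi=\beta^{3|S|}$ is admissible for $S$. We use this value throughout the section. For a head $H$ of some variable of $S$, let $E_H$ be the set of variables in $S^\le$ with head $H$. The \emph{leak} of $H$ is $1-\sum_{i\in E_H}q_i$. It is a sum of outcome probabilities, so it is either $0$ or at least $\beta$.

\begin{lemma}\label{lem:leak}
If $S$ is nonlinear and all its heads have positive leak, then $\gamma_S\ge\pi^8$.
\end{lemma}

\begin{proof}
A run decomposes into a tree of \emph{calls}, each lasting until its stack symbol has been removed. A call that uses the rule $sX\to s'YZ$ has as children the call $s'Y$ and, if that call returns in $t'$, the call $t'Z$. Shorter rules give one child or none. A call with head $sX$ that returns in $t$ has \emph{type} $x_{sXt}$.

Condition on the root having type $a\in S$, an event of probability $q_a\ge\beta$. The probability of a terminating run is the product of its rule probabilities. So the conditioned tree of types is the branching process in which type $i$ has offspring $\alpha$ with probability $\omega_{i,\alpha}$ (cf.\ \cite{BKKV}). All its types lie in $S^\le$, and its mean matrix on $S$ is $M$. Let $Z_k$ be the number of calls at depth $k$ with type in $S$. We bound $\mathbb E_a[Z_k^2]$ from both sides.

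In the unconditioned run, the calls at depth $k$ are executed one after another. Let $H$ be a head of $S$. Given the past, a call with head $H$ fails to return with a type in $E_H$ with probability at least $\beta$. If it fails, the root does not have type $a$. So the probability that the root has type $a$ and there are at least $j$ such calls at depth $k$ is at most $(1-\beta)^j$. We have $\sum_{j\ge1}(2j-1)(1-\beta)^j\le2\beta^{-2}$, and there are at most $|S|$ heads. Therefore
$$\mathbb E_a[Z_k^2]\le2|S|^2\beta^{-3}.$$

For the other direction, choose $i,j,j'\in S$ and a monomial of $P_i$ divisible by $x_jx_{j'}$. Counting the pairs of calls whose last common ancestor uses this monomial gives
$$\mathbb E_a[Z_k^2]\ge\sum_{t<k}(M^t)_{ai}\;\pi\;(M^{k-1-t}\one)_j\,(M^{k-1-t}\one)_{j'}.$$
Let $\rho=\rho(M)$. By (\ref{eq:perron}), $M^t\one\ge\pi\rho^t\one$ and $\sum_au_a(M^t)_{ai}\ge\pi\rho^t$. Multiplying by $u_a$ and summing over $a$ yields $k\rho^{2k}\pi^4\le2|S|^3\beta^{-3}$.

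Since $|S|\le1/(4\pi)$ and $\beta^3\ge\pi$, this implies $k\rho^{2k}\le\pi^{-8}/32$. Take $k=\pi^{-8}/16$. Then $1-2k\gamma_S\le\rho^{2k}\le\frac12$, so $\gamma_S\ge1/(4k)\ge\pi^8$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:pda}]
At the SCC $S$, put $\eta=2^{-h}\beta^{-33|S^<|}$. Let $x$ be the result of R-NM on $S$, extended by $\tilde q$ on $S^<$. If $S$ is linear, or if $1-\sum_{i\in E_H}x_i\ge\beta$ for all its heads, set $\tilde q_S=x_S$.

Otherwise, take a head that violates this inequality and write $E=E_H$. Let $A$ be the Jacobian of $P_S$ in the variables of $S$, evaluated at $x$. The \emph{correction step} computes
$$x^+=\NN(x_S)+\tau(I-A)^{-1}\one,\qquad\text{with $\tau$ such that}\quad\sum_{i\in E\cap S}x_i^++\sum_{i\in E\setminus S}\tilde q_i=1 .$$
It then obtains $\tilde q_S$ by rounding $x^+-\pi^{-10}\eta\one$ as in R-NM.

We prove by induction that $0\le\tilde q_S\le q_S$ and
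$$\err(\tilde q_S)\le\pi^{-11}\eta=2^{-h}\beta^{-33|S^\le|}\le\epsilon\beta^2.$$
The induction hypothesis gives $\err(\tilde q_{S^<})\le\eta$. In Theorem~\ref{thm:scc} we have $\pi^{-1}(2^{-g}+2r)\le\pi^{-2}\eta$, which settles the linear case.

Let $S$ be nonlinear. The same theorem gives $\err(x)\le\pi^{-3}\sqrt\eta<\beta$. As $x\le q$, the test selects exactly the heads with zero leak. If there are none, Lemma~\ref{lem:leak} and Theorem~\ref{thm:scc} give $\err(x_S)\le(\pi^{-10}+\pi^{-2})\eta$, as required.

Suppose then that $\sum_{i\in E}q_i=1$. We have $q_S-\NN(x_S)=(I-A)^{-1}T$, where
$$T=P_S(q)-P_S(x)-A(q_S-x_S),\qquad 0\le T\le(2\eta+\err(x)^2)\one .$$
Here $2\eta$ bounds the effect of replacing $q_{S^<}$ by $\tilde q_{S^<}$, and $\err(x)^2$ bounds the quadratic Taylor term. Put $w=q_S-x^+$ and $\sigma=3\eta+\err(x)^2$. Then
$$w=(I-A)^{-1}(T-\tau\one),\qquad -\eta\le\sum_{i\in E\cap S}w_i\le0 .$$
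Sum the first identity over $E\cap S$. Since $(I-A)^{-1}\ge I$, we get $0\le\tau\le\sigma$. Hence $\|(I-A)w\|\le\sigma$. Moreover, each of $w$ and $-w$ has a coordinate that is at most $\sigma$.

Every coordinate of $x$ is at least $\beta/2$, so $A_{jj'}\ge\beta^3$ for each edge $j\to j'$ in $S$. As in (\ref{eq:perron}), the Perron vector $v'$ of $A$ can be scaled so that $\pi\one\le v'\le\one$.

Let $w'$ be $w$ or $-w$, and suppose that $\lambda=\max_jw'_j/v'_j$ is positive. The vector $\xi=\lambda v'-w'$ is nonnegative, has a zero coordinate, and satisfies $A\xi\le\xi+\sigma\one$. So $\xi_{j'}\le\beta^{-3}(\xi_j+\sigma)$ along each edge, and thus $\xi\le|S|\pi^{-1}\sigma\one$. At a coordinate where $w'_i\le\sigma$, this gives $\lambda\pi\le(|S|\pi^{-1}+1)\sigma\le\pi^{-2}\sigma$. Therefore
$$\|w\|\le\pi^{-3}\sigma\le\pi^{-10}\eta .$$
It follows that $0\le q_S-\tilde q_S\le3\pi^{-10}\eta\one$. Dividing by $q_i\ge\beta$ completes the induction.

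The algorithm solves $O(nh)$ linear systems whose entries have $O(h+|P|)$ bits, so it runs in polynomial time. The universal value of $\beta$ follows from (\ref{eq:size}) and from Lemma~\ref{lem:liouville} below, applied to $R=x_i$ and to $R=1-\sum_tx_{sXt}$. \qed
\end{proof}

\appendix

\section{Proof of Theorem~\ref{thm:scc}}\label{app:scc}

Newton's operator commutes with rescaling of the variables, so we work in the rescaled system. There, rounding lowers a coordinate by at most $r$. Let $G$ be the right-hand side for $S$ with the approximate lower values substituted. Each coefficient of $G$ is at most the corresponding coefficient of $F$, and
$$F(x)-D\eta\one\le G(x)\le F(x)\qquad\text{for }0\le x\le\one .$$
So $G$ has an LFP $z\le\one$. Put $e=\one-z$.

\medskip\noindent\emph{Part 1.}
From $e\ge\one-F(z)$ we get $e_i\ge\omega_{i,\alpha}e_j$ whenever $j\in S$ and $x_j$ divides the monomial $x^\alpha$ of $P_i$. Following routes gives
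\begin{equation}\label{eq:harnack}
e\ge\pi\|e\|\one .
\end{equation}
Write $\one-F(\one-e)=Me-R$. With exponents restricted to $S$, a monomial contributes $\omega_{i,\alpha}((\one-e)^\alpha-1+\alpha\cdot e)$ to $R_i$. This contribution is nonnegative. It is at least $\omega_{i,\alpha}e_je_{j'}$ if the monomial is divisible by $x_jx_{j'}$ with $j,j'\in S$. From $e\le\one-F(z)+D\eta\one$ we obtain
\begin{equation}\label{eq:resid}
(I-M)e+R\le D\eta\one .
\end{equation}

If $S$ is nonlinear, multiply (\ref{eq:resid}) by $u^T$ and drop the nonnegative term $u^T(I-M)e$. By (\ref{eq:perron}) and (\ref{eq:harnack}), $\pi^4\|e\|^2\le D|S|\eta\le\eta/\pi$.

If $\gamma_S>0$, then $(I-M)^{-1}\ge0$ and $(I-M)^{-1}\one\le v/(\pi\gamma_S)$. So (\ref{eq:resid}) gives $\|e\|\le D\eta/(\pi\gamma_S)\le\pi^{-2}\eta/\gamma_S$.

If $S$ is linear, then $(I-M)\one=F(0)$, and some coordinate of $F(0)$ is at least $\pi$. Multiplying by $u^T$ gives $\gamma_S|S|\ge\pi^2$. Hence $\|e\|\le D|S|\pi^{-3}\eta\le\pi^{-4}\eta$.

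\medskip\noindent\emph{Part 2.}
If $S$ is linear, then $\rho(G')\le\rho(M)<1$ and $\NN(0)=z$, so only the rounding error remains.

Let $S$ be nonlinear. We use the cone vector argument of \cite{EKL}. We show by induction that the $k$th iterate $x$ satisfies
$$0\le x\le z,\qquad x<\one,\qquad z-x\le\lambda_kv,\qquad\text{where }\lambda_0=\tfrac1\pi,\quad\lambda_{k+1}=\tfrac{\lambda_k}2+\tfrac r\pi .$$
This suffices, since $\lambda_k\le(2^{-k}+2r)/\pi$. It holds for $k=0$.

Suppose it holds for $x$. By (\ref{eq:spec}), $\rho(G'(x))<1$, so $(I-G'(x))^{-1}$ exists and is nonnegative. Expand $G(x+t(z-x))=\sum_jA_jt^j$, where the vectors $A_j$ are nonnegative, and put $T=\sum_{j\ge2}A_j$. Then
$$z-\NN(x)=(I-G'(x))^{-1}T\ge0 .$$
Since $G'(z)v\le Mv\le v$,
$$2T\le\sum_{j\ge2}jA_j=(G'(z)-G'(x))(z-x)\le\lambda_k(I-G'(x))v .$$
Hence $z-\NN(x)\le\frac12\lambda_kv$. Rounding adds at most $r\one\le(r/\pi)v$.

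It remains to show that $\NN(x)<\one$. If $z\ne\one$, this follows from (\ref{eq:harnack}). If $z=\one$, then $G(\one)=F(\one)$, and so $G=F$. In that case $T_i>0$ for every nonlinear $F_i$, and $e'=\one-\NN(x)\ge0$ satisfies $e'=F'(x)e'+T$. So $e'_i=0$ forces $F_i$ to be affine, and forces $e'_j=0$ for every successor $j\in S$ of $i$. By strong connectivity $S$ would be linear, a contradiction. \qed

\section{Proof of Theorem~\ref{thm:alg}}\label{app:alg}

Let $\hgt$ denote the absolute logarithmic Weil height, to base 2. The height of a point $\zeta$ is that of $(1:\zeta)$. We use the following form of B\'ezout's inequalities, which counts multiplicities.

\begin{proposition}[\cite{MS}]\label{prop:bezout}
Let $\Phi_1,\dots,\Phi_m\in\mathbb Z[x_1,\dots,x_m]$ be nonzero and of degree at most $D$. Let $\zeta$ range over their isolated common zeros in $(\mathbb C\setminus\{0\})^m$, and let $\mu_\zeta$ be the multiplicity of $\zeta$. Then
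$$\sum_\zeta\mu_\zeta\le D^m,\qquad\sum_\zeta\mu_\zeta\hgt(\zeta)\le D^{m-1}\sum_i\log\|\Phi_i\|_1 .$$
\end{proposition}

The first inequality is classical. The second is the mixed volume bound stated after Theorem 1.1 of \cite{MS}, for projective space with the canonical metric.

Call a set $V$ of variables \emph{closed} if no edge of the dependency graph leaves it. For quadratic systems, \cite{SEY} shows that $q$ is isolated among the real solutions. We need isolation over $\mathbb C$, together with the multiplicity.

\begin{lemma}\label{lem:mult}
If $V$ is closed, then $q_V$ is an isolated complex zero of $(\Phi_i)_{i\in V}$, of multiplicity at least $2^{\nu(V)}$.
\end{lemma}

\begin{proof}
First consider one SCC $S$, with the lower variables fixed at $q_{S^<}$. If $S$ is not critical, then $I-M$ is invertible and $q_S$ is a simple zero.

If $S$ is critical, the complex kernel of $I-M$ is spanned by $v$, and
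$$u^T\big(F(\one+w)-\one-w\big)=Q(w)+O(\|w\|^3).$$
Here $Q$ is a quadratic form with nonnegative coefficients. It is nonzero because $S$ is nonlinear, so $Q(v)>0$. Suppose there were complex fixed points $\one+w_k$ with $0\ne w_k\to0$. A limit point of $w_k/\|w_k\|$ would be a nonzero multiple of $v$ on which $Q$ vanishes, which is impossible. So $q_S$ is isolated. Its multiplicity is at least 2, since the Jacobian is singular.

The system on $V$ is block triangular, so $q_V$ is isolated. Its multiplicity is the number of solutions of $\Phi_V(x)=\delta$ near $q_V$, for a small regular value $\delta$ \cite[\S5]{AGV}. Solve this system block by block. The total multiplicity of a block is preserved under small perturbations, and at a regular value all solutions are simple. So each solution of the earlier blocks extends in at least two ways at a critical block, and in one way at any other block. \qed
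\end{proof}

\begin{lemma}\label{lem:liouville}
Let $V$ be closed, with $|V|=m\ge1$, and let $R\in\mathbb Z[x_V]$ satisfy $R(q)\ne0$. Then
$$2^{\nu(V)}\,\big|\log|R(q)|\big|\le D^m\log\|R\|_1+\deg R\cdot D^{m-1}|P| .$$
\end{lemma}

\begin{proof}
Let $N=[\mathbb Q(q_V):\mathbb Q]$. The $N$ conjugates of $q_V$ are isolated zeros with nonzero coordinates, and they all have the same height and multiplicity. By Proposition~\ref{prop:bezout}, Lemma~\ref{lem:mult} and (\ref{eq:size}),
$$2^{\nu(V)}N\le D^m,\qquad2^{\nu(V)}N\hgt(q_V)\le D^{m-1}|P| .$$
Liouville's inequality \cite[\S1.5]{BG} gives $|\log|R(q)||\le N\hgt(R(q))$. Estimating $R(q)$ at each place gives $\hgt(R(q))\le\log\|R\|_1+\deg R\cdot\hgt(q_V)$. \qed
\end{proof}

Part 1 of the theorem is the case $V=S^\le$, $R=x_i$. For the other parts, write $\mu=2^{\nu(S^<)}$, and note that $\mu\le D^{m-|S|}$.

\medskip\noindent\emph{Part 2.}
An \emph{$S$-tree} is a finite rooted tree in which each node carries a label $i\in S$ and a monomial of $P_i$. The node has one child labelled $j$ for each factor $x_j$ of that monomial with $j\in S$, counted with multiplicity. The weight of the tree is the product of the weights of its monomials. In this product, the factors $q_j$ with $j\in S$ cancel, except at the root. So an $S$-tree with root label $a$ and $N$ nodes has weight at least $\theta^N/q_a$, where
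$$\theta=2^{-|P|}\Big(\min\big(\{1\}\cup\{q_j:j\in S^<\}\big)\Big)^D .$$
Weights are at most 1. So the same lower bound holds for each monomial in the tree, and for the route from the root to any node.

We now construct small trees. Rank each $i\in S$ by the first $k$ with $F^k(0)_i>0$. Choose for each $i$ a \emph{basic} monomial of $P_i$ whose variables in $S$ all have smaller rank. Call an $S$-tree \emph{elementary} if all nodes other than the root use basic monomials. Every monomial of $P_S$ occurs at the root of an elementary tree. If $k$ distinct labels occur below the root of an elementary tree, then its height is at most $k$, so it has fewer than $2D^k$ nodes.

Write $i\Rightarrow j$ if $j$ occurs below the root of an elementary tree with root label $i$. This relation contains all edges within $S$. Given distinct $a,b\in S$, take a shortest sequence $a=i_0\Rightarrow\dots\Rightarrow i_t=b$. The tree witnessing $i_l\Rightarrow i_{l+1}$ contains none of $i_{l+2},\dots,i_t$, so it has fewer than $2D^{|S|-(t-l-1)}$ nodes. In each of these trees but the last, replace a subtree with root label $i_{l+1}$ by the next tree. The result is an $S$-tree with root label $a$ that contains $b$ and has fewer than $4D^{|S|}$ nodes. Therefore
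$$\log\tfrac1{\pi_S}\le\max\Big\{\log(2D|S|),\ \max_{a\in S}\log^+q_a+4D^{|S|}\log\tfrac1\theta\Big\}.$$
Lemma~\ref{lem:liouville} for $V=S^<$ gives $\mu\log\frac1\theta\le2D^{m-|S|}|P|$. Part 1 gives $\mu\log^+q_a\le D^{m-1}|P|$. Finally, $\mu\log(2D|S|)\le\mu D^{|S|}\le D^m$. Part 2 follows.

\medskip\noindent\emph{Part 3.}
Let $R=\det(\partial\Phi_i/\partial x_j)_{i,j\in S}$. Then $\deg R\le|S|D$ and $\|R\|_1\le\prod_{i\in S}D\|\Phi_i\|_1$, so $\log\|R\|_1\le(|S|+1)|P|$. Also
$$R(q)=\det(I-M)\prod_{i\in S}a_i,\qquad0<\det(I-M)\le2^{|S|}\gamma_S ,$$
because the eigenvalues of $I-M$ include $\gamma_S$ and have modulus at most 2. Thus $\log\frac1{\gamma_S}\le2|P|+|\log R(q)|$. Lemma~\ref{lem:liouville} for $V=S^\le$ now gives
$$\mu\log\tfrac1{\gamma_S}\le(3+2|S|)D^m|P|\le5|S|D^m|P| .$$
\qed

\section{How good are the upper bounds?}\label{app:lower}

We prove Theorem~\ref{thm:lower}. Both constructions use the square root chain of \cite{EKL}, in the form given in \cite{SEY}. The LFP of $x=\frac12(x^2+1-\delta)$ is $1-\sqrt\delta$. By Theorem~\ref{thm:scc}, R-DNM never exceeds the LFP of the system it is solving. So each link of the chain turns an error $\delta$ into an error of at least $\sqrt\delta$.

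\medskip\noindent\emph{Part 1.}
Put $m=n-f$ and consider
$$x_i=\tfrac12x_i^2+\tfrac12x_{i-1}\quad(1\le i\le f),\qquad z_j=pz_{j+1}+(1-p)x_fz_1\quad(1\le j\le m),$$
where $x_0$ and $z_{m+1}$ stand for $1$. The LFP is $\one$. We scale all variables by $2^\kappa$. This preserves the weights, and amounts to running R-DNM on the displayed system with rounding parameter $h+\kappa$ and target error $\epsilon'=2^{-\kappa}\epsilon$.

Newton's operator for $x_1$ is $x\mapsto(1+x)/2$. So $1-\tilde x_1\ge2^{-s}$, where $s=\min\{g,h+\kappa\}$. Hence $\eta=1-\tilde x_f$ is at least $2^{-s/2^{f-1}}$. Eliminating $z_2,\dots,z_m$ gives
$$\tilde z_1\le\frac{p^m}{p^m+\eta(1-p^m)} .$$
Thus $1-\tilde z_1\le\epsilon'$ forces $\eta\le4\epsilon'p^m$, which is the stated bound.

\medskip\noindent\emph{Part 2.}
Here we need both a tiny number $y_m$ and its complement $1-y_m$. Computing the complement alongside each power would use two variables per level, and would give only about $D^{n/2}$. We obtain it with a single extra variable.

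Put $m=n-f-1$. Write $X_1$ for the linear form $x_1+y_1+\dots+y_m$, and $X_i$ for $x_i$ when $2\le i\le f$. The system is
\begin{align*}
y_1&=2^{-L},\qquad y_{i+1}=\tfrac1Dy_i^D\quad(1\le i<m),\\
x_1&=1-\tfrac1D-2^{-L}+\tfrac1D\Big(X_1^D-\sum_{i<m}y_i^D\Big),\\
x_i&=\tfrac12x_i^2+\tfrac12X_{i-1}\quad(2\le i\le f),\\
z&=\tfrac12(X_1-y_m+X_f)\,z+\tfrac12y_m .
\end{align*}
After expansion all coefficients are positive, and the nonlinear depth is $f$. From now on $y_i$ denotes the value of that variable in the LFP, so that $\sum_iy_i\le\frac12$ and $y_m\le2^{-LD^{m-1}}$.

Adding the equations for $x_1,y_1,\dots,y_m$ gives $X_1=1-\frac1D+\frac1DX_1^D$, whose only nonnegative root is $1$. So the LFP has $X_1=\dots=X_f=z=1$.

The computed values satisfy $\tilde y_1\le2^{-L}$ and $\tilde y_{i+1}\le\tilde y_i^D/D$. Hence, in terms of $X=x_1+\sum_i\tilde y_i$, the equation that R-DNM solves for $x_1$ is $X=C+X^D/D$ with $C\le1-\frac1D$. A Newton step from $X<1$ produces $X'$ with
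$$1-X'\ge\frac{\int_X^1(t^{D-1}-X^{D-1})\,dt}{1-X^{D-1}}\ge\frac{1-X}D .$$
The second inequality holds because, at $t=X+\tau(1-X)$, the integrand is at least $\tau^{D-1}(1-X^{D-1})$. The bound survives rounding, since $x_1$ is either lowered or reset to $0$.

Initially $1-X\ge\frac12$. So $1-\tilde X_1\ge\frac12D^{-g}$, and $\eta=1-\tilde X_f$ satisfies
$$\eta\ge\big(\tfrac12D^{-g}\big)^{1/2^{f-1}}.$$
Since $\tilde X_1-\tilde y_m\le1-y_m$, the last equation gives $\tilde z\le\tilde y_m/(y_m+\eta)$. An error of at most $\epsilon\le\frac12$ therefore requires $\tilde y_m>0$ and $\eta\le2\epsilon y_m$. The first condition gives $h\ge LD^{m-1}$, and the second gives the bound on $g$. \qed

\end{document}
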